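\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,a4wide,amsmath,amsfonts,enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Xbb}{\mathbb{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\JJ}{\mathsf{J}}

\begin{document}

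\title[Rough differential equations in every function space]{Rough differential equations retain the regularity of the noise in every function space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the solution $Y$ to a differential equation driven by a multidimensional fractional Brownian motion with Hurst parameter $H\in(1/4,1)$ lies, almost surely, in every vector space of paths that carries the fractional Brownian motion $B$. In fact, $Y-Y_0$ is a random multiple of the sum of two processes whose laws are absolutely continuous with respect to that of $B$. For elliptic equations, a converse is proved: for every lower semicontinuous seminorm $N$, the random variable $N(Y-Y_0)$ is of the order of $\E N(B)$, with constants independent of $N$. The upper bound is also established for Hermite and fractionally filtered Hermite processes of any order with $H>1/3$. Besov-Orlicz regularity of solutions is one special case. Others, such as the sharp decay of Fourier coefficients, have no pathwise counterpart.
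\end{abstract}

\maketitle

\section{Introduction}

Rough path theory was created for signals of H\"older or $p$-variation regularity (see \cite{FriHai20,FriVic10}). It has since been rebuilt in a succession of finer scales: Sobolev spaces \cite{LiuProTei21}, Besov spaces \cite{FriKerZor25,FriSee22,ProTra16}, weighted Besov spaces \cite{Gup26}, and exponential Besov-Orlicz spaces \cite{CouHenSla24}. For random signals, the purpose of such extensions is explained by \v{C}oupek, Hendrych, and Slav\'ik in \cite{CouHenSla24}. On short intervals, the solution to
\begin{equation}\label{eq:RDE}
\dd Y_t=f(Y_t)\dd\mathbf X_t,\qquad Y_0=y\in\R^m,
\end{equation}
is close to a multiple of the noise, so it ought to be as regular as the noise. Each new scale confirms a little more of this expectation.

The list of scales, however, has no natural end. Wiener paths belong to the Besov-Orlicz space $B^{1/2}_{\Phi_2,\infty}$ \cite{Cie93}, but also to still smaller spaces \cite{KemSchVyb24} and to spaces of a different kind, such as modulation and Fourier-Lebesgue spaces \cite{BenOh11}. The question behind this line of research is therefore whether the solution belongs to \emph{every} function space to which the noise belongs, and to no other. For It\^o equations, the first half can be deduced from an observation of Maurey (see \cite[Proposition 8]{EldLeh14} and \cite[Section 3]{BizKla25}), by which a martingale with bounded volatility is a multiple of the sum of two Wiener processes. For fractional noises, the solution is not a semimartingale. The results we know of, including the above and the exact variation estimates of \cite{FriObe07}, treat one scale at a time, and only scales defined by the size of increments. A pathwise theory cannot do much better, because the corresponding deterministic statement is false (Example~\ref{ex:pathwise}).

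This article answers the question. Let $X$ be an $\R^n$-valued fractional Brownian motion with $H\in(1/4,1)$, or a Hermite or fractionally filtered Hermite process with $H\in(1/3,1)$ as defined in Section~\ref{sec:noise}. Let $\hat X$ be the $\R^m$-valued process of the same kind, and let $f\in C^3_b$ ($f\in C^4_b$ if $H\le1/3$). We prove the following.
\begin{enumerate}[label=\roman*)]
\item For every $p<\infty$ there is $C$ such that
\[
\|N(Y-y)\|_{L^p(\Omega)}\le C\,\E N(\hat X)
\]
holds for \emph{all} lower semicontinuous seminorms $N$ on the space of continuous paths, the value $\infty$ being allowed (Theorem~\ref{thm:upper}).
\item In the Gaussian case,
\[
Y-y=\nu\,(B^++B^-),
\]
where $\nu$ is a random integer and the laws of $B^\pm$ are absolutely continuous with respect to the law of $\hat X$. Hence $Y-y$ lies in every vector space that carries $\hat X$, with or without a topology (Theorem~\ref{thm:sum}).
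\item In the Gaussian case with $f(x)$ of rank $m$ for all $x$, the bound in i) can be reversed. In particular,
\[
\Prob\big(N(Y-y)<\infty\big)=\Prob\big(N(\hat X)<\infty\big)\in\{0,1\}
\]
for every such $N$ (Theorem~\ref{thm:lower}).
\end{enumerate}
The $B^H_{\Phi_\beta,\infty}$-regularity obtained in \cite{CouHenSla24} for scalar fractional noises with $H\in(1/3,1/2]$ corresponds to one choice of $N$ in i). We do not prove the converse iii) for non-Gaussian noises.

The proof writes $Y-y$ as a leading term, which is a stochastic Volterra integral, plus a remainder. For $H<1/2$, the remainder is only $2H$-H\"older, which is not enough to place it in all spaces carrying the noise. We show that its Faber-Schauder coefficients forget the past fast enough to be the terminal value of a martingale whose quadratic variation is bounded \emph{as an operator}. The condition needed for this is $3H>H+1/2$, that is, $H>1/4$. Maurey's observation then applies. This observation also appears in the recent work on sums of Gaussian vectors \cite{HuaSonTud26,Son26}, whose results we do not use. Faber-Schauder coefficients are the classical tool for Besov-Orlicz regularity \cite{Cie93,CieKerRoy93}, and conditioning on the past at a variable distance is an idea from shifted stochastic sewing \cite{Ger23,MatPer22}. A related convex ordering of It\^o-Volterra equations is studied in \cite{JouPag22}.

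Section~\ref{sec:prelim} introduces the seminorms, the noises, and the martingale lemma. Faber-Schauder series are compared with the noise in Section~\ref{sec:FS}, and the decomposition is established in Section~\ref{sec:controlled} for general adapted controlled processes. The main results are stated and proved in Section~\ref{sec:RDE}, which closes with examples.

\section{Preliminaries: Seminorms, noises, and martingales}\label{sec:prelim}

\subsection{Basic notation and function spaces}

We work on the interval $[0,1]$, which is no restriction by self-similarity. The norm of $L^p(\Omega)$ is denoted by $\|\cdot\|_p$, and $p$ always ranges over $[2,\infty)$. The constant hidden in $\lesssim$ may depend on $p$, the noise, and the equation, but never on a seminorm, a time, or a dyadic level. For a path $x$ and an interval $I=[t,t+h]$, we put
\[
\delta x_{s,t}=x_t-x_s,\qquad c_I(x)=x_{t+h/2}-\tfrac12(x_t+x_{t+h}).
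\]
Let $\Cc$ be the Banach space of continuous paths $x:[0,1]\to\R^m$ with $x_0=0$.

\begin{definition}
A seminorm $N:\Cc\to[0,\infty]$ is \emph{admissible} if it is lower semicontinuous. A linear functional $\ell$ on $\Cc$ is \emph{elementary} if $\ell(x)=\sum_i\langle w_i,x_{t_i}\rangle$ with finitely many $w_i\in\R^m$ and dyadic $t_i$. A seminorm is \emph{elementary} if it is the maximum of finitely many $|\ell(\cdot)|$ with $\ell$ elementary.
\end{definition}

The usual H\"older, Besov, Besov-Orlicz, variation, Fourier-Lebesgue, and modulation seminorms are admissible, being suprema of continuous seminorms.

\begin{lemma}\label{lem:reduction}
Let $\xi,\zeta$ be random elements of $\Cc$ with $\E\|\zeta\|_{\Cc}<\infty$. If one of the inequalities
\[
\|N(\xi)\|_p\le C\,\E N(\zeta),\qquad \Prob\big(N(\xi)<c\,\E N(\zeta)\big)\le\varepsilon
\]
holds for all elementary $N$, then it holds for all admissible $N$ with the same constants.
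\end{lemma}

\begin{proof}
By the Hahn-Banach theorem and separability, $N$ is the increasing limit of seminorms $N_i$, each the maximum of finitely many $|\ell(\cdot)|$ with $\ell\in\Cc^*$. If $\Pi_j$ is the linear interpolation on $2^{-j}\mathbb Z$, then $N_i\circ\Pi_j$ is elementary, is dominated by $C_i\|\cdot\|_\Cc$, and converges to $N_i$ pointwise. Let $j\to\infty$ and then $i\to\infty$, using Fatou's lemma on the left-hand sides.
\end{proof}

Three standard facts will be used for a seminorm $N$ on a finite-dimensional space; see \cite[Section 3.2]{PenGin99} and \cite[Chapters 1 and 3]{LedTal91}.
\begin{enumerate}[label=(G\arabic*)]
\item If $G,G'$ are centred Gaussian vectors and $\operatorname{Cov}G\le\operatorname{Cov}G'$, then $\E N(G)\le\E N(G')$.
\item If the entries of $\xi$ lie in the $q$th Wiener chaos, then $\|N(\xi)\|_p\le C(p,q)\,\E N(\xi)$.
\item If $G$ is centred Gaussian, $N=\max_i|\ell_i|$, and $\sigma^2=\max_i\E\ell_i(G)^2$, then each of the events $\{\pm(N(G)-\E N(G))>r\sigma\}$, $r>0$, has probability at most $\mathrm e^{-r^2/2}$.
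\end{enumerate}

\subsection{The driving processes}\label{sec:noise}

Let $W$ be a two-sided Wiener process in $\R^n$, let $(\F_t)_{t\in\R}$ be the augmented filtration generated by its increments, and write $\E_t=\E[\,\cdot\,|\F_t]$. Fix
\[
q\in\N,\qquad a\in(-1,0],\qquad b\in\big(\tfrac12-\tfrac1{2q},\tfrac12\big),\qquad H=1+a-q\big(\tfrac12-b\big),
\]
and assume throughout that
\[
H>1/4\quad\text{if }q=1,\qquad\qquad H>1/3\quad\text{if }q\ge2.
\]
With the convention $u_+^0=\one_{u>0}$ and a normalizing constant $c_0\neq0$, define
\[
F_t(u)=(t-u)_+^a-(-u)_+^a,\qquad k_t(y)=c_0\int_\R F_t(u)\prod_{r=1}^q(u-y_r)_+^{b-1}\dd u,\qquad X^i_t=\II^i_q(k_t),
\]
where $\II^i_q$ is the multiple Wiener-It\^o integral with respect to $W^i$. For $g\ge0$, we have
\begin{equation}\label{eq:kernelnorm}
\Big\|\int g(u)\prod_r(u-y_r)_+^{b-1}\dd u\Big\|_{L^2(\R^q)}^2=C\iint g(u)g(u')|u-u'|^{-q(1-2b)}\dd u\dd u',
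\end{equation}
and this is finite for $g=|F_1|$. The kernel $k_t$ is supported in $(-\infty,t]^q$, and
\begin{equation}\label{eq:scaling}
k_{t+h}(y)-k_t(y)=h^{H-q/2}k_1\big((y_1-t)/h,\dots,(y_q-t)/h\big).
\end{equation}
For $q=1$, the kernel is a multiple of $(t-y)_+^{H-1/2}-(-y)_+^{H-1/2}$, and we obtain every fractional Brownian motion with $H\in(1/4,1)$. For $a=0$, we obtain the Hermite processes, among them the Rosenblatt process. For $a<0$, we obtain fractionally filtered Hermite processes \cite{BaiTaq14,CouOnd24}, including all those considered in \cite{CouHenSla24}.

We write $\hat X$ for a process with $m$ independent components distributed as $X^1$. By (G2) and the Paley-Zygmund inequality for the seminorms $N_i$ in the proof of Lemma~\ref{lem:reduction}, there is $\pi_q>0$ such that, for admissible $N$,
\begin{equation}\label{eq:PZ}
\Prob\big(N(\hat X)<\infty\big)>1-\pi_q\quad\Longrightarrow\quad \E N(\hat X)<\infty.
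\end{equation}

The rough path $\mathbf X$ is the canonical one, namely the limit of the lifts of the dyadic piecewise linear approximations of $X$. Its $\alpha$-H\"older norm has all moments for $\alpha<H$, and its second level satisfies $\|\Xbb_{s,t}\|_p\lesssim|t-s|^{2H}$. For $q=1$, this is the theorem of Coutin and Qian \cite{CouQia02}; see also \cite[Chapter 15]{FriVic10}. For $q\ge2$, only the second level is needed. Its diagonal entries are $\frac12(\delta X^i)^2$. The second moments of the off-diagonal entries of the approximations, and of their differences, depend only on the covariance of $X$, so they are the same as for $q=1$. Equivalence of moments in a finite chaos and the Kolmogorov criterion \cite[Theorems 3.1 and 3.3]{FriHai20} then give the claim.

\begin{lemma}\label{lem:noise}
\begin{enumerate}[label=\roman*)]
\item There is $\kappa_0>0$ such that $\|k_1\one_{\{\min_ry_r\le-L\}}\|_{L^2(\R^q)}\lesssim L^{-\kappa_0}$ for $L\ge1$.
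\item If $I=[t,t+h]\subseteq[0,1]$ and $0\le v<t$, then
\[
\|\E_vc_I(X)\|_p\lesssim h^2(t-v)^{H-2},\qquad \|\E_vc_I(\Xbb_{v,\cdot})\|_p\lesssim h^2(t-v)^{2H-2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
i) We may assume $L\ge4$ and, by symmetry, restrict to $y_1\le-L$. Split the integral defining $k_1$ at $u=-L/2$. On $u\le-L/2$ we have $|F_1(u)|\lesssim|a||u|^{a-1}$, so \eqref{eq:kernelnorm} bounds the squared norm of this part by $CL^{2H-2}$. For $u,u'>-L/2$, the integral of $(u-y_1)^{b-1}(u'-y_1)^{b-1}$ over $y_1\le-L$ is at most $CL^{2b-1}$. The squared norm of the second part is therefore at most
\[
CL^{2b-1}\iint|F_1(u)||F_1(u')||u-u'|^{-(q-1)(1-2b)}\dd u\dd u'.
\]
The double integral is finite by \eqref{eq:kernelnorm} and since $F_1\in L^1(\R)$.

ii) We first show that $s\mapsto\E_0X^i_s$ and $s\mapsto\E_0(X_s^i)^2$ are smooth maps from $(0,\infty)$ to $L^p(\Omega)$. Let $\Theta_s(u)=u$ for $u\le0$ and $\Theta_s(u)=su$ for $u>0$, and put
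\[
\tilde k_s(y)=k_s(\Theta_sy_1,\dots,\Theta_sy_q)\prod_r\Theta_s'(y_r)^{1/2}.
\]
Passing from $k_s$ to $\tilde k_s$ amounts to a Brownian rescaling of $W$ after time $0$. Thus $\II^i_q(\tilde k_s)$ and $X^i_s$ have the same conditional law given $\F_0$. A substitution gives
\[
\tilde k_s(y)=c_0\int F_s(\Theta_su)\Theta_s'(u)\prod_r(u-y_r)_+^{b-1}\Big(\frac{\Theta_su-\Theta_sy_r}{u-y_r}\Big)^{b-1}\Theta_s'(y_r)^{1/2}\dd u.
\]
Each quotient equals $1-\lambda+\lambda s$ with $\lambda\in[0,1]$ independent of $s$. Moreover, $F_s(\Theta_su)$ equals $s^aF_1(u)$ for $u>0$ and $(s-u)^a-(-u)^a$ for $u<0$. Hence every $s$-derivative of the integrand is bounded by $C|F_1(u)|\prod_r(u-y_r)_+^{b-1}$, locally uniformly in $s>0$. By \eqref{eq:kernelnorm}, the map $s\mapsto\tilde k_s$ is smooth in $L^2(\R^q)$, and (G2) gives the asserted smoothness.

Put $\bar X_s=\E_v\delta X_{v,s}$. By \eqref{eq:scaling}, for $s>v$ and $l=0,1,2$,
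\[
\|\partial_s^l\bar X_s\|_p\lesssim(s-v)^{H-l},\qquad \|\partial^l_s\E_v(\delta X^i_{v,s})^2\|_p\lesssim(s-v)^{2H-l}.
\]
For $i\ne i'$, the processes $X^i$ and $X^{i'}$ are conditionally independent given $\F_v$. Taking $\E_v$ of the piecewise linear approximations and passing to the limit, we find $\partial_s\E_v\Xbb^{ii'}_{v,s}=\bar X^i_s\,\partial_s\bar X^{i'}_s$ for $s>v$. Therefore $\|\partial_s^2\E_v\Xbb_{v,s}\|_p\lesssim(s-v)^{2H-2}$, and both claims follow from Taylor's formula.
\end{proof}

\subsection{Martingales with bounded quadratic variation}

The next lemma is Maurey's observation combined with stopping. Let $\mathcal L$ be a vector space with a finite or countable basis and a Hilbertian seminorm $|\cdot|$. Let $\ell\mapsto\psi^\ell$ be a linear map from $\mathcal L$ to predictable $\R^n$-valued processes on $(-\infty,1]$. Suppose that a finite random variable $\Lambda$ satisfies
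\[
\int_{-\infty}^1|\psi^\ell_s|^2\dd s\le\Lambda^2|\ell|^2\quad\text{for all }\ell,\qquad\text{and put}\qquad M(\ell)=\int_{-\infty}^1\langle\psi^\ell_s,\dd W_s\rangle.
\]

\begin{lemma}\label{lem:Maurey}
Let $0<\lambda\le\lambda'$. On an extension of the probability space, there are random linear forms $M^\lambda$ and $G$ on $\mathcal L$ and a random quadratic form $Q$ with the following properties.
\begin{enumerate}[label=\roman*)]
\item $M^\lambda$ and $Q$ are $\F_1$-measurable and $0\le Q(\ell)\le\lambda^2|\ell|^2$. On $\{\Lambda\le\lambda\}$, we have $M^\lambda=M$ and $Q(\ell)=\int_{-\infty}^1|\psi^\ell_s|^2\dd s$.
\item Given $\F_1$, the form $G$ is centred Gaussian with variance $\lambda'^2|\ell|^2-Q(\ell)$.
\item Both $M^\lambda+G$ and $M^\lambda-G$ are centred Gaussian with variance $\lambda'^2|\ell|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be the infimum of those $s\le1$ for which $\int_{-\infty}^s|\psi^\ell|^2>\lambda^2|\ell|^2$ for some $\ell$ with rational coordinates, and let $\tau=1$ if there is no such $s$. This is a stopping time. Put $M^\lambda(\ell)=\int_{-\infty}^\tau\langle\psi^\ell,\dd W\rangle$ and $Q(\ell)=\int_{-\infty}^\tau|\psi^\ell|^2$. Then i) holds. A form $G$ as in ii) is built from an independent Gaussian sequence by the Gram-Schmidt procedure. Finally,
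\[
\E\,\mathrm e^{\mathrm i(M^\lambda(\ell)\pm G(\ell))}=\mathrm e^{-\lambda'^2|\ell|^2/2}\,\E\,\mathrm e^{\mathrm iM^\lambda(\ell)+Q(\ell)/2}=\mathrm e^{-\lambda'^2|\ell|^2/2},
\]
because the stopped exponential martingale is bounded.
\end{proof}

\begin{corollary}\label{cor:Maurey}
Let $\mathcal L=\R^d$ with the Euclidean norm, so that $M$ is a random vector, and let $\gamma$ be a standard Gaussian vector in $\R^d$. Then every seminorm $N$ on $\R^d$ satisfies
\[
\|N(M)\|_p\le C(p)\,\|\Lambda\|_{4p}\,\E N(\gamma).
\]
\end{corollary}

\begin{proof}
Lemma~\ref{lem:Maurey} with $\lambda'=\lambda$ and (G2) give $\|N(M^\lambda)\|_{2p}\le C(p)\lambda\,\E N(\gamma)$. We may assume $0<\|\Lambda\|_{4p}<\infty$. Let $\lambda_i=2^i\|\Lambda\|_{4p}$ for $i\ge0$. The event that $i$ is the smallest index with $\Lambda\le\lambda_i$ has probability at most $2^{-4p(i-1)}$, and $M=M^{\lambda_i}$ on it. By H\"older's inequality, $\|N(M)\|_p\le C(p)\sum_i4^{1-i}\lambda_i\,\E N(\gamma)$.
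\end{proof}

\section{Faber-Schauder series}\label{sec:FS}

For $j\ge0$, let $\D_j$ be the set of dyadic intervals $I=[t,t+h]\subseteq[0,1]$ of length $h=2^{-j}$. Put
\[
\chi(s)=2\big(s_+-2(s-\tfrac12)_++(s-1)_+\big),\qquad\chi_I(s)=\chi\big((s-t)/h\big).
\]
We also let $\D_{-1}$ consist of $I=[0,2]$, for which $\chi_I(s)=s$ on $[0,1]$, and we set $c_{[0,2]}(x)=x_1$. Every $x\in\Cc$ is the uniformly convergent sum of $c_I(x)\chi_I$ over $I\in\D_j$, $j\ge-1$. Define
\[
\Sy_j:\ell^2(\D_j;\R^m)\to\Cc,\qquad\Sy_jz=2^{-jH}\sum_{I\in\D_j}z_I\chi_I.
\]
If $q=1$, we also define $K:L^2([0,1];\R^m)\to\Cc$ by $(Kg)_t=\int_0^tk_t(s)g_s\dd s$. Up to a constant, this is the fractional integral of order $H+1/2$.

\subsection{Gaussian series}

We first show that each level of the Gaussian Faber-Schauder series is dominated by the noise, even if the noise is not Gaussian.

\begin{proposition}\label{prop:hats}
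Let $\gamma^j$ be a standard Gaussian vector in $\ell^2(\D_j;\R^m)$. Then
\[
\E N(\Sy_j\gamma^j)\lesssim\E N(\hat X)
\]
for all $j\ge-1$ and all elementary $N$. If $q=1$, then $\Sy_j=KU_j$ with operators $U_j:\ell^2(\D_j;\R^m)\to L^2([0,1];\R^m)$ that are bounded uniformly in $j$.
\end{proposition}

\begin{proof}
The components of $\hat X$ are independent and centred, so by the triangle and Jensen inequalities we may take $m=1$. Let $\mathcal I^b$ be the left-sided fractional integral on $\R$. For $\psi^1,\dots,\psi^q\in L^2(\R)$, put
\[
A(\psi^1,\dots,\psi^q)_s=\langle k_s,\psi^1\otimes\dots\otimes\psi^q\rangle=c_0\Gamma(b)^q\int F_s(u)\prod_r(\mathcal I^b\psi^r)(u)\dd u.
\]
Let $X^{\mathrm{dec}}$ be obtained by integrating the $q$ variables of $k_s$ against $q$ independent Wiener processes. The decoupling inequality \cite{Kwa87} states that $\E N(X^{\mathrm{dec}})\le C(q)\E N(\hat X)$. Suppose that families $(\psi^r_I)_{I\in\D_j}$ satisfy $\|\sum_Iz_I\psi^r_I\|_{L^2}\le\beta_r|z|$ for all $z$. Let $g^r_I$ be independent standard Gaussian variables. Applying (G1) conditionally in one variable after another, we obtain
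\begin{equation}\label{eq:Bessel}
\E N\Big(A\Big(\sum_Ig^1_I\psi^1_I,\dots,\sum_Ig^q_I\psi^q_I\Big)\Big)\lesssim\beta_1\cdots\beta_q\,\E N(\hat X).
\end{equation}

Such families are constructed as follows. Let $\varphi$ be supported in $[l,l+1]$, $l\ge0$, and have total variation $\|\varphi\|_{BV}<\infty$ on $\R$. Put $\psi=\mathcal I^{1-b}(\mathrm d\varphi)$. Then $\psi$ is supported in $[0,\infty)$, $\mathcal I^b\psi=\varphi$, and the Fourier transform of $\psi$ is bounded by $C\|\varphi\|_{BV}(1+|\omega|)^{b-1}$. Since $2b-2<-1$, Plancherel's theorem and periodization give
\[
\Big\|\sum_{i\in\mathbb Z}z_i\psi(\cdot-i)\Big\|_{L^2}\lesssim\|\varphi\|_{BV}|z|.
\]
The functions $\psi_I=h^{-1/2}\psi((\cdot-t)/h)$, $I=[t,t+h]\in\D_j$, satisfy the same bound, and $\mathcal I^b\psi_I=h^{b-1/2}\varphi((\cdot-t)/h)$.

Now let
\[
\vartheta(u)=u_+^{-a}-2(u-\tfrac12)_+^{-a}+(u-1)_+^{-a},\qquad\vartheta_l=\vartheta\one_{[l,l+1)},\qquad\chi^l(s)=\int(s-u)_+^a\vartheta_l(u)\dd u.
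\]
By the beta integral, $\sum_{l\ge0}\chi^l$ is a positive multiple of $\chi$, and the sum is locally finite. As $|\vartheta(u)|+|\vartheta'(u)|\lesssim u^{-a-2}$ for $u\ge2$ and $a>-1$, we have $\sum_l\|\vartheta_l\|_{BV}<\infty$. For fixed $l$, apply the construction to $\varphi^1=\vartheta_l$ and $\varphi^2=\dots=\varphi^q=\one_{[l,l+1)}$. Translates that belong to different $I$ have disjoint supports, so only the diagonal terms survive in the product. Thus the path in \eqref{eq:Bessel} is a fixed nonzero multiple of
\[
h^{1+a+q(b-1/2)}\sum_Ig^1_I\cdots g^q_I\,\chi^l\big((\cdot-t)/h\big),
\]
and the exponent of $h$ equals $H$. Summing over $l$ gives
\[
\E N\Big(2^{-jH}\sum_Ig_I^1\cdots g_I^q\chi_I\Big)\lesssim\E N(\hat X).
\]
By the symmetry of $g^1_I$, we may replace $g^2_I,\dots,g^q_I$ by their absolute values. Integrating these out by Jensen's inequality proves the first claim.

For $q=1$, the same computation shows that $\Sy_jz$ is a fixed multiple of $A(\sum_l\sum_Iz_I\psi_{l,I})$, where $\psi_{l,I}$ is built from $\vartheta_l$. The argument of $A$ is supported in $[0,\infty)$ and has $L^2$-norm at most $C|z|$. Its restriction to $[0,1]$ defines $U_jz$.
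\end{proof}

\subsection{Remainders}

\begin{definition}\label{def:remainder}
An adapted process $R$ with paths in $\Cc$ is a \emph{remainder} if there is $\kappa>0$ such that, for every $p$, we have $\|R_1\|_p<\infty$ and
\begin{equation}\label{eq:remainder}
\|\E_vc_I(R)\|_p\lesssim h^{H+\kappa}\Big(1+\frac{(t-v)_+}h\Big)^{-1/2}
\end{equation}
for all $I=[t,t+h]\in\D_j$, $j\ge0$, and $v\in[0,1]$.
\end{definition}

For a remainder $R$, put $\xi^j=(2^{jH}c_I(R))_{I\in\D_j}$, so that $R=\sum_j\Sy_j\xi^j$. By martingale representation,
\[
\xi^j_I=\E_0\xi^j_I+\int_0^1\Psi_I(s)\dd W_s
\]
with predictable $\R^{m\times n}$-valued processes $\Psi_I$. Define the random operator
\[
T_j:L^2([0,1];\R^n)\to\ell^2(\D_j;\R^m),\qquad(T_jg)_I=\int_0^1\Psi_I(s)g_s\dd s.
\]
The quadratic variation matrix of $\xi^j-\E_0\xi^j$ is $T_jT_j^*$.

\begin{proposition}\label{prop:remainder}
For every $p$, we have $\|\E_0\xi^j\|_p+\big\|\|T_j\|_{\mathrm{op}}\big\|_p\lesssim2^{-j\kappa/2}$ for all $j\ge-1$.
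\end{proposition}

\begin{proof}
The case $j=-1$ is the Burkholder-Davis-Gundy (BDG) inequality, so let $j\ge0$. By \eqref{eq:remainder} with $v=0$,
\[
\|\E_0\xi^j\|_p^2\le\sum_I\|\E_0\xi_I^j\|_p^2\lesssim2^{-2j\kappa}\sum_{i<2^j}(1+i)^{-1}\lesssim2^{-j\kappa}.
\]
For $I=[t,t+h]$, the process $\Psi_I$ vanishes after time $t+h$. Divide $[0,t+h]$ into the sets
\[
J_{I,0}=[t-h,t+h]\cap[0,1],\qquad J_{I,l}=[t-2^lh,t-2^{l-1}h)\cap[0,1],\quad1\le l\le j.
\]
Since $\int_0^v\Psi_I\dd W=\E_v\xi^j_I-\E_0\xi^j_I$, the BDG inequality and \eqref{eq:remainder}, with $v$ the right endpoint of $J_{I,l}$, yield
\[
\big\|\|\Psi_I\|_{L^2(J_{I,l})}\big\|_p\lesssim2^{-j\kappa}2^{-l/2}.
\]
For fixed $l$, a point belongs to at most $2^{l+2}$ of the sets $J_{I,l}$. The Cauchy-Schwarz inequality thus gives
\[
\|T_j\|_{\mathrm{op}}\le\sum_{l=0}^j2^{l/2+1}\max_{I\in\D_j}\|\Psi_I\|_{L^2(J_{I,l})}.
\]
Bounding the maximum by the $\ell^p$-norm, we obtain $\|\|T_j\|_{\mathrm{op}}\|_p\lesssim(j+1)2^{j/p-j\kappa}$. This proves the claim for $p\ge4/\kappa$, and hence for all $p$.
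\end{proof}

\section{Controlled processes}\label{sec:controlled}

\subsection{Definition and the main example}

We use an adapted $L^p(\Omega)$-version of the controlled paths of \cite{Gub04}. Linear maps on $\R^n\otimes\R^n$ are identified with iterated linear maps by $Y''(x\otimes x')=(Y''x)x'$.

\begin{definition}\label{def:controlled}
A continuous adapted $\R^m$-valued process $Y$ on $[0,1]$ is \emph{controlled} if there are continuous adapted processes $Y'$ and $Y''$ and a number $\theta\in(H+\frac12,2)$ such that $Y_0$ and $Y'_0$ are deterministic, $Y'$ is bounded by a constant, and, for every $p$, we have $\sup_t\|Y''_t\|_p<\infty$ and
\begin{align*}
\|\delta Y_{s,t}-Y'_s\delta X_{s,t}-Y''_s\Xbb_{s,t}\|_p&\lesssim|t-s|^\theta,\\
\|\delta Y'_{s,t}-Y''_s\delta X_{s,t}\|_p&\lesssim|t-s|^{\theta-H},\\
\|\delta Y''_{s,t}\|_p&\lesssim|t-s|^{\theta-2H}.
\end{align*}
\end{definition}

\begin{lemma}\label{lem:RDE}
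Let $f\in C^3_b(\R^m;\R^{m\times n})$, and let $f\in C^4_b$ if $H\le1/3$. Then the solution to \eqref{eq:RDE} is controlled, with $Y'=f(Y)$ and $Y''=Df(Y)f(Y)$.
\end{lemma}

\begin{proof}
The solution exists, is unique, and is adapted. Since $H>1/4$, we can choose $\theta\in(H+\frac12,3H\wedge2)$. Take $\alpha\in(\theta/3,H)$ close to $H$. The Euler estimates \cite[Theorem 10.14 and Corollary 10.15]{FriVic10} give
\[
|\delta Y_{s,t}-Y'_s\delta X_{s,t}-Y''_s\Xbb_{s,t}|\le C(1+\|\mathbf X\|_\alpha)^C|t-s|^{3\alpha}.
\]
(If $H\le1/3$, the third-level term of the Euler expansion is included in the right-hand side.) By Taylor's formula, the other two expressions in Definition~\ref{def:controlled} obey the same bound with exponents $2\alpha\ge\theta-H$ and $\alpha\ge\theta-2H$, respectively. It remains to recall that $\|\mathbf X\|_\alpha$ has all moments.
\end{proof}

For the rest of the section, $Y$ is controlled, and we put $Y'_s=Y'_0$ for $s<0$. Because $H>1/4$, the definition implies
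\begin{equation}\label{eq:crude}
\|\delta Y'_{s,t}\|_p\lesssim|t-s|^{1/4},\qquad\|\delta Y_{s,t}-Y'_s\delta X_{s,t}\|_p\lesssim|t-s|^{H+1/4}.
\end{equation}

\subsection{The leading term}

For a symmetric $g\in L^2(\R^q)$ and a bounded predictable process $u$, define the iterated It\^o integral
\[
\JJ^i(g;u)=(q-1)!\sum_{r=1}^q\int_{y_1<\dots<y_q}g(y)\,u_{y_r}\dd W^i_{y_1}\cdots\dd W^i_{y_q}.
\]
Then $\JJ^i(g;1)=\II^i_q(g)$ and $\E_v\JJ^i(g;u)=\JJ^i(g\one_{(-\infty,v]^q};u)$. Iterating the BDG and Minkowski inequalities, with one use of H\"older's inequality, gives
\begin{equation}\label{eq:J}
\|\JJ^i(g;u)\|_p\lesssim\|g\|_{L^2}\sup_s\|u_s\|_{2p}.
\end{equation}
Let $\mathbf e_i$ denote the standard basis vectors. The \emph{leading term} of $Y$ is
\[
Z_t=\sum_{i=1}^n\JJ^i(k_t;Y'\mathbf e_i),\qquad t\in[0,1].
\]
It is adapted and, by \eqref{eq:J} and \eqref{eq:scaling}, it has a continuous version. For $q=1$, it is simply $Z_t=\int_{-\infty}^tk_t(s)Y'_s\dd W_s$.

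\begin{lemma}\label{lem:leading}
For every elementary $N$, we have $\|N(Z)\|_p\lesssim\E N(\hat X)$.
\end{lemma}

\begin{proof}
Treating each entry of $Y'$ separately, we may assume that $m=n=1$ and $Z=\JJ^1(k_\cdot;u)$ with $|u|\le1/2$. For a predictable $\eta$ with $|\eta|\le1$, let
\[
S(\eta)_t=q!\int_{y_1<\dots<y_q}k_t(y)\,\eta_{y_1}\dd W_{y_1}\cdots\eta_{y_q}\dd W_{y_q}.
\]
Let $W'$ be an independent Wiener process. Then $\dd\tilde W=\eta\dd W+\sqrt{1-\eta^2}\dd W'$ defines a Wiener process, and we let $\tilde X$ be the copy of $X$ built from it. Expand $\tilde X_t$ into iterated integrals. Each term that contains an integration against $W'$ has zero conditional expectation given $W$. Thus $S(\eta)=\E[\tilde X\,|\,W]$, and Jensen's inequality and (G2) give $\|N(S(\eta))\|_p\lesssim\E N(\hat X)$.

The map $\lambda\mapsto S(\frac12+\lambda u)$ is a polynomial of degree at most $q$ whose linear coefficient is $q2^{1-q}Z$. By Lagrange interpolation, $Z$ is a fixed linear combination of its values at $q+1$ points of $[-1,1]$.
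\end{proof}

\subsection{The decomposition}

\begin{theorem}\label{thm:decomposition}
The process $R=Y-Y_0-Z$ is a remainder in the sense of Definition~\ref{def:remainder}.
\end{theorem}

\begin{proof}
Clearly, $R_1$ has all moments. Fix $I=[t,t+h]\in\D_j$, $j\ge0$, and put $g=c_I(k)$. We prove two estimates and interpolate between them.

\emph{Step 1: a gain in size.} Let $w=t-\sqrt h$, $g_1=g\one_{(w,\infty)^q}$, and $g_2=g-g_1$. By \eqref{eq:scaling} and Lemma~\ref{lem:noise}\,i), we have $\|g_1\|_{L^2}\lesssim h^H$ and $\|g_2\|_{L^2}\lesssim h^{H+\kappa_0/2}$. Since $Y'_w$ is $\F_w$-measurable,
\[
c_I(Z)-Y'_wc_I(X)=\sum_i\Big(\JJ^i\big(g_1;\one_{(w,t+h]}(Y'-Y'_w)\mathbf e_i\big)+\JJ^i(g_2;Y'\mathbf e_i)-Y'_w\mathbf e_i\,\II^i_q(g_2)\Big).
\]
By \eqref{eq:J} and \eqref{eq:crude}, the $L^p$-norm of this is at most $Ch^H(h^{1/8}+h^{\kappa_0/2})$. By \eqref{eq:crude} again, $\|c_I(Y)-Y'_wc_I(X)\|_p\lesssim h^{H+1/8}$. With $\kappa_1=\frac18\wedge\frac{\kappa_0}2$, we conclude that
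\begin{equation}\label{eq:step1}
\|c_I(R)\|_p\lesssim h^{H+\kappa_1}.
\end{equation}

\emph{Step 2: loss of memory.} Let $v\ge0$ and $L=t-v\ge h$. By \eqref{eq:J} and Lemma~\ref{lem:noise}\,ii),
\[
\|\E_vc_I(Z)\|_p\lesssim\|g\one_{(-\infty,v]^q}\|_{L^2}\lesssim\|\E_vc_I(X)\|_2\lesssim h^2L^{H-2}.
\]
To treat $Y$, put $P^w_s=Y'_w\delta X_{w,s}+Y''_w\Xbb_{w,s}$ for $s\ge w$. For $w<w'\le t$, Chen's relation gives
\begin{equation}\label{eq:Chen}
c_I(P^{w'}-P^w)=(\delta Y'_{w,w'}-Y''_w\delta X_{w,w'})\,c_I(X)+\delta Y''_{w,w'}\,c_I(\Xbb_{w',\cdot}).
\end{equation}
Let $L_i=2^{-i}L$ and $v_i=t-L_i$, and choose $r\ge0$ with $h\le L_r<2h$. Take $w=v_{i-1}$ and $w'=v_i$ in \eqref{eq:Chen}. The two coefficients are $\F_{v_i}$-measurable, and $v_i-v_{i-1}=L_i$. Conditioning on $\F_{v_i}$ first and using Lemma~\ref{lem:noise}\,ii), we get
\[
\|\E_vc_I(P^{v_i}-P^{v_{i-1}})\|_p\lesssim L_i^{\theta-H}h^2L_i^{H-2}+L_i^{\theta-2H}h^2L_i^{2H-2}\lesssim h^2L_i^{\theta-2}.
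\]
As $\theta<2$, the sum of these bounds over $1\le i\le r$ is at most $Ch^\theta$. Moreover, $\|c_I(Y)-c_I(P^{v_r})\|_p\lesssim h^\theta$ by Definition~\ref{def:controlled}, and $\|\E_vc_I(P^v)\|_p\lesssim h^2L^{H-2}$ by Lemma~\ref{lem:noise}\,ii). Since $L\le1$, it follows that
\begin{equation}\label{eq:step2}
\|\E_vc_I(R)\|_p\lesssim h^\theta+h^2L^{H-2}\lesssim h^H(h/L)^{\theta-H}.
\end{equation}

\emph{Step 3.} The number $\lambda=1/(2(\theta-H))$ is less than $1$. Put $\kappa=(1-\lambda)\kappa_1$. For $t-v\ge h$, the geometric mean of \eqref{eq:step2} and \eqref{eq:step1} with weights $\lambda$ and $1-\lambda$ is \eqref{eq:remainder}. For $t-v<h$, estimate \eqref{eq:remainder} follows from \eqref{eq:step1} alone.
\end{proof}

\section{Rough differential equations in arbitrary function spaces}\label{sec:RDE}

In this section, $Y$ is any controlled process. By Lemma~\ref{lem:RDE}, all the results apply to the solution of \eqref{eq:RDE}, for which $Y'=f(Y)$.

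\subsection{The upper bound}

\begin{theorem}\label{thm:upper}
For every $p<\infty$, there is a constant $C$ such that
\[
\|N(Y-Y_0)\|_p\le C\,\E N(\hat X)
\]
for all admissible seminorms $N$. In particular, if $N(\hat X)<\infty$ almost surely, then $N(Y-Y_0)$ is finite almost surely and has moments of all orders.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduction}, we may take $N$ elementary. Write $Y-Y_0=Z+\sum_j\Sy_j\xi^j$ by Theorem~\ref{thm:decomposition}. Only finitely many levels $j$ are seen by $N$. The term $Z$ is bounded in Lemma~\ref{lem:leading}. For deterministic $z$, (G1) gives $N(\Sy_jz)\le\sqrt{\pi/2}\,|z|\,\E N(\Sy_j\gamma^j)$, and we use this for $z=\E_0\xi^j$. To $\xi^j-\E_0\xi^j$, we apply Corollary~\ref{cor:Maurey} with the seminorm $N\circ\Sy_j$ and $\Lambda=\|T_j\|_{\mathrm{op}}$. By Propositions~\ref{prop:remainder} and~\ref{prop:hats},
\[
\|N(\Sy_j\xi^j)\|_p\lesssim\big(\|\E_0\xi^j\|_p+\big\|\|T_j\|_{\mathrm{op}}\big\|_{4p}\big)\,\E N(\Sy_j\gamma^j)\lesssim2^{-j\kappa/2}\,\E N(\hat X).
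\]
Summation over $j$ proves the inequality. The last claim follows from \eqref{eq:PZ}.
\end{proof}

\subsection{The solution as a sum of two fractional Brownian motions}

From now on until Section~\ref{sec:examples}, let $q=1$ and write $B=\hat X$.

\begin{theorem}\label{thm:sum}
On an extension of the probability space, there are an $\N$-valued random variable $\nu$ with moments of all orders and random elements $B^+,B^-$ of $\Cc$, whose laws are absolutely continuous with respect to the law of $B$, such that
\[
Y-Y_0=\nu\,(B^++B^-)\quad\text{almost surely}.
\]
Consequently, if an additive subgroup $E\subseteq\Cc$ contains a Borel set of full measure for the law of $B$, then $Y-Y_0\in E$ almost surely.
\end{theorem}

Both this theorem and its converse rest on the following representation. For an elementary functional $\ell(x)=\sum_i\langle w_i,x_{t_i}\rangle$, put
\[
\phi^\ell_s=\sum_ik_{t_i}(s)w_i,\qquad|\ell|^2=\E\,\ell(B)^2=\int_{-\infty}^1|\phi^\ell_s|^2\dd s.
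\]
Note that $\ell(Kg)=\int_0^1\langle\phi^\ell_s,g_s\rangle\dd s$. Let $L_s$ denote the subspace of $L^2([0,1])$, with values in $\R^n$ or $\R^m$, of functions that vanish on $[0,s]$.

\begin{lemma}\label{lem:Volterra}
There are an $\F_0$-measurable random element $g_0$ of $L^2([0,1];\R^m)$ and a random compact operator $V:L^2([0,1];\R^n)\to L^2([0,1];\R^m)$ with the following properties. The norm $\|V\|_{\mathrm{op}}$ has all moments, and almost surely $VL_s\subseteq L_s$ for all $s$. For every elementary $\ell$, the process $\psi^\ell=(Y')^\top\phi^\ell+\one_{[0,1]}V^*\phi^\ell$ is predictable, and
\[
\ell(Y-Y_0)=\ell(Kg_0)+M(\ell),\qquad M(\ell)=\int_{-\infty}^1\langle\psi^\ell_s,\dd W_s\rangle.
\]
\end{lemma}

\begin{proof}
With $U_j$ from Proposition~\ref{prop:hats}, put $g_0=\sum_jU_j\E_0\xi^j$ and $V=\sum_jU_jT_j$. By Proposition~\ref{prop:remainder}, both series converge absolutely, almost surely and in every $L^p(\Omega)$. The operator $V$ is compact because each $T_j$ has finite rank. For fixed $\ell$, we have $U_j^*\phi^\ell=0$ for large $j$, since $\ell\circ\Sy_j=0$. Hence $V^*\phi^\ell$ is a finite linear combination of rows of the processes $\Psi_I$, and
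\[
\ell(R)=\ell(Kg_0)+\int_0^1\langle(V^*\phi^\ell)_s,\dd W_s\rangle.
\]
Adding $\ell(Z)$ gives the formula.

Now let $\ell(x)=\langle\mathbf e_i,x_t\rangle$ with $t$ dyadic. Then $\ell(R)$ is $\F_t$-measurable, so $V^*\phi^\ell$ vanishes on $[t,1]$. Therefore, for $g\in L_s$, the path $KVg$ vanishes at all dyadic $t\le s$, and hence on $[0,s]$. Fractional integration is injective on $L^2([0,s])$, so $Vg\in L_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Let $\mathcal L$ be the space of elementary functionals. Linear forms on $\mathcal L$ are identified with paths on the dyadic numbers. By Lemma~\ref{lem:Volterra}, we may apply Lemma~\ref{lem:Maurey} with $\Lambda=1+\sup_s|Y'_s|+\|V\|_{\mathrm{op}}$. For each $\lambda\in\N$, take $\lambda'=2\lambda$, call the resulting forms $M^\lambda$ and $G^\lambda$, and put
\[
B^\pm_\lambda=\frac{M^\lambda+Kg_0\pm G^\lambda}{2\lambda}.
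\]
Without the term $Kg_0$, both of these have exactly the law of $B$. Given $\F_1$, the variance of $G^\lambda(\ell)$ is at least $|\ell|^2$, whereas $|\ell(Kg_0)|\le\|g_0\|_{L^2}|\ell|$. Thus $Kg_0$ lies in the Cameron-Martin space of the conditional law of $G^\lambda$, and adding it does not change the conditional null sets. It follows that the laws of $B^\pm_\lambda$ are absolutely continuous with respect to the law of $B$. In particular, $B^\pm_\lambda$ extend to continuous paths.

On $\{\Lambda\le\lambda\}$, we have $Y-Y_0=\lambda(B^+_\lambda+B^-_\lambda)$. Put $\nu=\lceil\Lambda\rceil$ and $B^\pm=B^\pm_\nu$. Absolute continuity is preserved, because $\Prob(B^\pm\in A)\le\sum_\lambda\Prob(B_\lambda^\pm\in A)$ for every Borel set $A$. Finally, if $A\subseteq E$ is a Borel set of full measure, then $Y-Y_0$ belongs almost surely to the analytic set $\bigcup_{\lambda\in\N}\lambda(A+A)\subseteq E$.
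\end{proof}

For $H<1/2$, one cannot in general have both a constant $\nu$ and exact fractional Brownian motions $B^\pm$. This would force $Y_1$ to have Gaussian tails, which fails for the equations in \cite{BoeGenWan26}.

\subsection{The lower bound}

\begin{theorem}\label{thm:lower}
Assume that, almost surely, $Y'_s$ has rank $m$ for all $s\in[0,1]$. Then for every $\varepsilon>0$ there is $c>0$ such that
\[
\Prob\big(N(Y-Y_0)<c\,\E N(B)\big)\le\varepsilon
\]
for all admissible seminorms $N$. Consequently, for every $p<\infty$, the quantities $\|N(Y-Y_0)\|_p$ and $\E N(B)$ are comparable with constants independent of $N$, and
\[
\Prob\big(N(Y-Y_0)<\infty\big)=\Prob\big(N(B)<\infty\big)\in\{0,1\}.
\]
\end{theorem}

We need two lemmas, both under the hypothesis of the theorem.

\begin{lemma}\label{lem:twosided}
There is a finite random variable $\Lambda\ge1\vee\|g_0\|_{L^2}$ such that, for all elementary $\ell$ and all $s\in\{-\infty\}\cup[0,1]$,
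\[
\Lambda^{-2}\int_s^1|\phi^\ell_r|^2\dd r\le\int_s^1|\psi^\ell_r|^2\dd r\le\Lambda^2\int_s^1|\phi^\ell_r|^2\dd r.
\]
\end{lemma}

\begin{proof}
On $(-\infty,0)$ we have $\psi^\ell=(Y'_0)^\top\phi^\ell$, so it suffices to consider $s\in[0,1]$. Fix a sample point. Let $\mathsf F$ be multiplication by $Y'$, and let $\mathsf F^+$ be multiplication by the continuous right inverse $(Y')^\top(Y'(Y')^\top)^{-1}$. On $[0,1]$, we have $\psi^\ell=(\mathsf F+V)^*\phi^\ell$. The upper bound follows by duality, because $\mathsf F+V$ is bounded and maps $L_s$ into $L_s$.

The operator $S=V\mathsf F^+$ is compact, so its restriction to functions supported in an interval has norm less than $1$ whenever the interval is short enough. Also, $S$ preserves every $L_s$. With respect to any sufficiently fine partition of $[0,1]$, the operator $1+S$ is therefore block triangular with invertible diagonal blocks. Thus $1+S$ is invertible. Using a partition that contains $s$, we see that its inverse preserves $L_s$. Put $g=\mathsf F^+(1+S)^{-1}(\phi^\ell\one_{[s,1]})$. Then $g\in L_s$ and $(\mathsf F+V)g=\phi^\ell\one_{[s,1]}$, whence
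\[
\|\phi^\ell\|_{L^2([s,1])}^2=\langle\psi^\ell,g\rangle\le\|\mathsf F^+(1+S)^{-1}\|_{\mathrm{op}}\|\psi^\ell\|_{L^2([s,1])}\|\phi^\ell\|_{L^2([s,1])}.
\]
The best constant is measurable, since it can be computed from countably many $\ell$ and $s$.
\end{proof}

\begin{lemma}\label{lem:anti}
For every $\varepsilon>0$, there is $c_1>0$ such that $\Prob(|\ell(Y-Y_0)|\le c_1|\ell|)\le\varepsilon$ for all elementary $\ell$ with $|\ell|>0$.
\end{lemma}

\begin{proof}
The Cameron-Martin space of $B$ is $K(L^2([0,1]))$, with an equivalent norm \cite[Theorems 2.1 and 3.3]{DecUst99}. By duality, $|\ell|\lesssim\|\phi^\ell\|_{L^2([0,1])}$. We may therefore normalize $\int_0^1|\phi^\ell|^2=1$ and look for $c'>0$, independent of $\ell$, with $\Prob(|\zeta_1|\le c')\le\varepsilon$. Here
\[
\zeta_s=\ell(Kg_0)+\int_{-\infty}^s\langle\psi^\ell_r,\dd W_r\rangle,\qquad s\in[0,1],
\]
is a continuous martingale with $\zeta_1=\ell(Y-Y_0)$.

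Choose $\lambda\ge1$ with $\Prob(\Lambda>\lambda)\le\varepsilon/3$ and put $\varrho^2=1/(2\lambda^4)$. Choose deterministic times $0=s_0<s_1<\dots<1$ with $\int_{s_i}^1|\phi^\ell|^2=\varrho^{2i}$. On $\{\Lambda\le\lambda\}$, Lemma~\ref{lem:twosided} gives
\begin{equation}\label{eq:stages}
\langle\zeta\rangle_{s_{i+1}}-\langle\zeta\rangle_{s_i}\ge\frac{\varrho^{2i}}{2\lambda^2},\qquad\langle\zeta\rangle_1-\langle\zeta\rangle_{s_i}\le\lambda^2\varrho^{2i}.
\end{equation}
Fix $A>0$ with $2\exp(-A^2/(8\lambda^2))\le\varepsilon/3$. Call stage $i$ \emph{successful} if $|\zeta_s|\ge A\varrho^i$ for some $s\in[s_i,s_{i+1}]$. Consider the event that stage $i$ is unsuccessful and the first inequality in \eqref{eq:stages} holds. It belongs to $\F_{s_{i+1}}$. By the Dambis-Dubins-Schwarz theorem, its conditional probability given $\F_{s_i}$ is at most
\[
\pi_0=\Prob\Big(\sup_{0\le s\le1/(2\lambda^2)}|W^1_s-W^1_0|<2A\Big)<1.
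\]
Choose $i_0$ with $\pi_0^{i_0}\le\varepsilon/3$. The probability that $\Lambda\le\lambda$ and no stage $i<i_0$ is successful is then at most $\varepsilon/3$.

If some stage $i<i_0$ is successful, let $\iota$ be the first one, and let $\tau$ be the first time in that stage at which $|\zeta_\tau|\ge A\varrho^\iota$. Then $\tau$ is a stopping time and $\iota$ is $\F_\tau$-measurable. If also $\Lambda\le\lambda$ and $|\zeta_1|\le A\varrho^{i_0}/2$, then
\[
|\zeta_1-\zeta_\tau|\ge A\varrho^\iota/2\qquad\text{and}\qquad\langle\zeta\rangle_1-\langle\zeta\rangle_\tau\le\lambda^2\varrho^{2\iota}.
\]
By the exponential martingale inequality, applied conditionally on $\F_\tau$, this has probability at most $2\exp(-A^2/(8\lambda^2))\le\varepsilon/3$. Hence $c'=A\varrho^{i_0}/2$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:reduction}, we may assume that $N=\max_i|\ell_i(\cdot)|$ is elementary. Put $\mu=\E N(B)$ and $\sigma=\max_i|\ell_i|$, and assume $\mu>0$. With $\Lambda$ from Lemma~\ref{lem:twosided}, choose $\lambda\ge1$ and $r>0$ such that $\Prob(\Lambda>\lambda)\le\varepsilon/3$ and $\mathrm e^{-r^2/2}\le\varepsilon/3$. Put
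\[
\lambda_1=(\lambda^2-\lambda^{-2})^{1/2}<\lambda,\qquad\eta=\frac{\lambda-\lambda_1}{2(2r+1)\lambda}.
\]
These numbers do not depend on $N$. If $\sigma\ge\eta\mu$, then Lemma~\ref{lem:anti}, applied to a functional $\ell_i$ with $|\ell_i|=\sigma$, gives the claim with $c=c_1\eta$.

Suppose that $\sigma<\eta\mu$. Lemma~\ref{lem:Maurey} with $\lambda'=\lambda$ gives $M^\lambda+G=\lambda\tilde B$, where $\tilde B$ has the law of $B$. On $\{\Lambda\le\lambda\}$, we have $M^\lambda=M$ and $N(Kg_0)\le\lambda\sigma$. On the same event, the conditional variance of $G(\ell)$ is at most $\lambda_1^2|\ell|^2$ by the lower bound in Lemma~\ref{lem:twosided}. By (G1) and (G3), outside an event of probability at most $\varepsilon$,
\[
\Lambda\le\lambda,\qquad N(\tilde B)\ge\mu-r\sigma,\qquad N(G)\le\lambda_1(\mu+r\sigma).
\]
There $Y-Y_0=\lambda\tilde B-G+Kg_0$ at dyadic times, and therefore
\[
N(Y-Y_0)\ge(\lambda-\lambda_1)\mu-(2r+1)\lambda\sigma\ge\tfrac12(\lambda-\lambda_1)\mu.
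\]
This proves the inequality. Together with Theorem~\ref{thm:upper}, it gives the comparison of moments.

If $\E N(B)<\infty$, both probabilities in the last claim equal $1$ by Theorem~\ref{thm:upper}. If $\E N(B)=\infty$, both equal $0$, by the inequality just proved applied to $Y$ and to $B$ itself.
\end{proof}

\subsection{Examples}\label{sec:examples}

We begin with two remarks on the scope of the theorems.

\begin{remark}\label{rem:scope}
i) If $f$ and its derivatives are unbounded, we can cut $f$ off outside a sequence of balls. The almost sure membership statements in Theorems~\ref{thm:upper} and~\ref{thm:sum} then remain valid on the event that the solution does not explode on $[0,1]$.

ii) The membership statements in Theorems~\ref{thm:upper} and~\ref{thm:lower} also hold for every separable Banach space $E$ continuously embedded in $\Cc$, whether or not its norm is admissible. Indeed, a Borel measure on $E$ is concentrated, up to arbitrarily small mass, on an absolutely convex compact set. The gauge $N$ of this set is admissible, and $\{N<\infty\}\subseteq E$. For Theorem~\ref{thm:upper}, use also \eqref{eq:PZ}.
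\end{remark}

\begin{example}
The paths of $\hat X$ lie in the Besov-Orlicz space $B^H_{\Phi_{2/q},\infty}$ by \cite[Corollary 4.2]{CouOnd24}; see \cite{CieKerRoy93} for $q=1$. By Theorem~\ref{thm:upper}, so do the paths of the solution to \eqref{eq:RDE}, and its norm has all moments. This holds in any dimension and for all $H$ in our range. In the elliptic Gaussian case, Theorem~\ref{thm:lower} transfers the negative results as well: the solution almost surely lies in no Besov or Besov-Orlicz space with an admissible seminorm that fails to carry $B$.
\end{example}

\begin{example}
The constants do not depend on $N$, so the theorems apply to families of seminorms. Let $q=1$ and let $f$ be elliptic. For every countable set $\mathcal T\subseteq\Cc^*$, the quantity $\E\sup_{\ell\in\mathcal T}|\ell(Y-y)|$ is comparable to the same quantity for $B$. It is thus determined, up to constants, by Talagrand's majorizing measure theorem \cite[Chapter 12]{LedTal91}. Similarly, for every bounded linear operator $P$ on $\Cc$ and every admissible $N$, the mean error $\E N((1-P)(Y-y))$ is comparable to $\E N((1-P)B)$. Every linear approximation method therefore converges at exactly the same rate for the solution as for the noise.
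\end{example}

\begin{example}\label{ex:pathwise}
Let $q=1$ and consider the Fourier-Lebesgue type seminorm
\[
N(x)=\sup_{l\ge2}\frac{l^{H+1/2}}{\sqrt{\log l}}\,\Big|\int_0^1\mathrm e^{2\pi\mathrm ilt}(x_t-tx_1)\dd t\Big|.
\]
For $x=B$, the integral is Gaussian with variance $O(l^{-2H-1})$, so $N(B)<\infty$ almost surely. By Theorem~\ref{thm:upper}, the Fourier coefficients of the solution, after the linear part is removed, are $O(l^{-H-1/2}\sqrt{\log l})$. In the elliptic case, Theorem~\ref{thm:lower} shows that this rate can be improved no more than it can for $B$.

No pathwise theorem based on the size of the increments of $\mathbf X$ can give this conclusion. Let $H\in(1/3,1/2)$ and $m=n=2$, and consider the equation
\[
\dd Y^1=\dd X^1,\qquad\dd Y^2=Y^1\dd X^2,\qquad Y_0=0.
\]
For the canonical lift, $N(Y)<\infty$ by Remark~\ref{rem:scope}. The function $z_t=\sum_{j\ge1}2^{-2jH}\sin(2^{j+1}\pi t)$ is $2H$-H\"older continuous. Adding $\delta z$ to $\Xbb^{12}$ and subtracting it from $\Xbb^{21}$ gives a weakly geometric rough path over the same $X$, with the same H\"older and Besov-Orlicz regularity. The new solution is $Y+(0,z)$. Since $2H<H+1/2$, we have $N((0,z))=\infty$, so the new solution does not retain this property of the noise.
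\end{example}

\end{document}
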